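\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Asai zeta integrals and test vectors]{Archimedean Asai Zeta Integrals
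and Test Vectors for All Generic Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70; 22E45; 22E50}

\begin{abstract}
For every irreducible generic representation of $\GL_n(\C)$ we give one
explicit Whittaker function and one explicit Schwartz function whose Flicker
integral is exactly the Asai $L$-factor. Lin and She obtained such a pair for
cohomological principal series, and Jo and Yadav showed that in general some
finite sum of integrals gives the $L$-factor. Our vector lies in the smallest
$U(n)$-type on which the Flicker integral is not identically zero. We determine
this type, which is not always the minimal one. We also evaluate the integral on
the whole minimal $U(n)$-type against every Schwartz function, and show that
$U(n)$-finite vectors and standard Schwartz functions produce precisely the
polynomial multiples of the $L$-factor. The main tool is a refactorization of
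bidiagonal matrices that separates the variables in the iterated Godement
integral.
\end{abstract}
\maketitle
\tableofcontents

\section{Notations and preliminaries}
The following conventions apply everywhere.
\begin{itemize}
\item $n\ge2$, except at the start of an induction; $N=\binom n2$,
$c=2^{n-1}$ and $\ii=\sqrt{-1}$.

\item $G_n=\GL_n$, with upper triangular Borel subgroup $B_n$, unipotent
radical $N_n$, and antidiagonal permutation matrix $\dot w_n$. We put $K=U(n)$.
Compact groups have volume one, and $R$ denotes right translation.

\item Vectors are rows, $e_1,\dots,e_n$ is the standard basis, and
$\mathbf 1=e_1+\dots+e_n$. The stabilizer of $e_n$ in $O(n)$ is $O(n-1)$.
A matrix $Y$ has transpose $Y^t$, adjoint $Y^*$ and Euclidean norm $\|Y\|$.
The wedge product of its first $j$ rows is $\Lambda_j(Y)$, with $\Lambda_0=1$.
The standard basis of $\bigwedge\C^n$ is orthonormal both for the complex
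bilinear form $(\,,\,)$ and for the norm $\|\cdot\|$.

\item $\R_+^k$ is identified with the group of positive diagonal matrices. On it,
$d^\times a=\prod_i da_i/a_i$ and $\delta_k(a)=\prod_ia_i^{k+1-2i}$.

\item $\Gamma_\R(z)=\pi^{-z/2}\Gamma(z/2)$ and
$\Gamma_\C(z)=2(2\pi)^{-z}\Gamma(z)$. Thus
\begin{equation}\label{gamma}
 \int_0^\infty t^ze^{-\pi t^2}d^\times t=\tfrac12\Gamma_\R(z)\quad(\Re z>0),
 \qquad \Gamma_\R(2z)=2^{z-1}\Gamma_\C(z).
\end{equation}

\item For $\mu\in\Z^n$ with $\mu_1\ge\dots\ge\mu_n$, let $\tau_\mu$ be the space
of regular functions $P$ on $G_n(\C)$ such that
$P(bg)=\prod_ib_{ii}^{\mu_i}P(g)$ for all \emph{lower} triangular $b$. Under $R$
it is the irreducible representation of highest weight $\mu$. It is spanned by
the products of $\det^{\mu_n}$ with the monomials of degree $\mu_j-\mu_{j+1}$ in
the coordinates of each $\Lambda_j(g)$, $j<n$. We write $\mu\succeq\mu'$ if
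$\sum_{i\le j}(\mu_i-\mu_i')\ge0$ for all $j$, with equality for $j=n$.

\item $\mathcal H^\ell$ is the space of homogeneous harmonic polynomials of
degree $\ell$ on $\R^n$, and $h_\ell=\dim\mathcal H^\ell$. Its $O(n-1)$-fixed
element with value $1$ at $e_n$ is $H_\ell$. The reproducing property of zonal
harmonics \cite[Chapter~IV]{SW} reads
\begin{equation}\label{zonal}
 h_\ell\int_{O(n)}H(e_nk^t)H_\ell(xk)\,dk=H(x)\qquad(H\in\mathcal H^\ell).
\end{equation}

\item For any polynomial $H$ on $\R^n$ put
$\Phi_H(x)=H(\sqrt c\,x)e^{-\pi c\|x\|^2}$. These \emph{standard} Schwartz
functions form a subspace $\cS_0$ of $\cS(\R^n)$.
\end{itemize}

\section{Introduction}

Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$. Flicker's
integrals $Z(s,W,\Phi)$ \cite{Fl} pair its Whittaker functions with Schwartz
functions on $\R^n$. Beuzart-Plessis \cite{BP} proved that they are holomorphic
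multiples of $L(s,\pi,\As^+)$ and satisfy the expected functional equation. He
also predicted that the $L$-factor is a finite sum of them. The test-vector
problem is more demanding: one wants a single explicit pair $(W,\Phi)$ with
$Z(s,W,\Phi)=L(s,\pi,\As^+)$, preferably with $W$ in a small $K$-type.

The prediction about finite sums was proved for $n=2$ by Chen--Cheng--Ishikawa
\cite{CCI} and for all $n$ by Jo--Yadav \cite[Theorem~1.1]{JY}. The latter is an
existence theorem for smooth vectors, and does not specify the data or the number
of terms. Explicit evaluations are known in the following cases. Humphries--Jo
\cite{HJ} computed the integral of the newform. It equals the $L$-factor for
spherical $\pi$, and is a polynomial multiple of it in general. Chen--Cheng
\cite{CC} treated minimal $K$-types of highest weight $(\kappa,0,\dots,0)$. Wang
\cite{Wa} evaluated the Flicker--Rallis period, which corresponds to one value of
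$s$, on cohomological minimal $K$-types by comparing it with an average over
$O(n)$. The work closest to ours is that of Lin--She \cite[Theorem~2.1]{LS}, who
solved the test-vector problem for cohomological principal series with a vector
in the minimal $K$-type.

We solve the problem for every $\pi$. Write
\begin{equation}\label{ps}
 \pi\simeq\pi_{d,\nu}=\Ind_{B_n(\C)}^{G_n(\C)}\bigotimes_{i=1}^n
 \Bigl(\frac z{|z|}\Bigr)^{d_i}|z|^{2\nu_i},\qquad
 d\in\Z^n,\quad d_1\ge\dots\ge d_n,\quad\nu\in\C^n,
\end{equation}
with normalized induction, and let $\epsilon_i\in\{0,1\}$ be the parity of $d_i$.
An \emph{odd block} is a maximal interval
$\beta=\{q_\beta+1,\dots,q_\beta+m_\beta\}$ on which $d_i$ is constant and odd.
Put
\[
 m_\beta=2p_\beta+\ell_\beta\quad(\ell_\beta\in\{0,1\}),\qquad
 p=\sum_\beta p_\beta,\qquad \ell=\sum_\beta\ell_\beta,
\]
so that $2p+\ell=\sum_i\epsilon_i$. In each odd block, raise the first $p_\beta$
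entries of $d$ by one and lower the last $p_\beta$ entries by one. The result is
a dominant weight $d^\natural\succeq d$. Finally, set
\[
 A=(-1)^{\sum_j(j-1)d_j}\,2^{n(n+1)/2}\prod_{i<j}2^{\nu_i-\nu_j}\,
 \Gamma_\C\Bigl(1+\nu_i-\nu_j+\frac{d_i-d_j}2\Bigr).
\]

\begin{thm}\label{main}
Let $\pi\simeq\pi_{d,\nu}$ be any irreducible generic representation of
$\GL_n(\C)$. Normalize the Jacquet and Flicker integrals by \eqref{jacquet} and
\eqref{flicker}. Let $W^\circ$ be the Whittaker function \eqref{testvector}, and
let
\[
 \Phi^\circ(x)=A\,h_\ell H_\ell(\sqrt c\,x)e^{-\pi c\|x\|^2}.
\]
\begin{enumerate}
\item The constant $A$ is finite and nonzero, and
\[
 Z(s,W^\circ,\Phi^\circ)=L(s,\pi,\As^+).
\]
The integral converges absolutely if $\Re(s+2\nu_i)>0$ for all $i$.
\item The $K$-translates of $W^\circ$ span a copy of $\tau_{d^\natural}$. This
type contains $\mathcal H^\ell$ once and no harmonic type of lower degree. All
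Flicker integrals vanish on the $\tau_\mu$-isotypic component of $\pi$ unless
$\mu\succeq d^\natural$. In particular, the minimal $K$-type $\tau_d$ contains a
test vector if and only if no odd integer occurs twice in $d$.
\item If $W$ is $K$-finite and $\Phi\in\cS_0$, then
$Z(s,W,\Phi)\in\C[s]\,L(s,\pi,\As^+)$. Every element of this space equals
$Z(s,W^\circ,\Phi)$ for some $\Phi\in\cS_0$.
\end{enumerate}
\end{thm}

In \cite{LS} the $d_i$ are distinct and have the same parity, and the $\nu_i$ are
all equal. In that case $W^\circ$, $\Phi^\circ$ and $A$ specialize to the data of
Lin and She. Part (2) shows that their theorem cannot hold for all $\pi$ with the
minimal $K$-type, and that $\tau_{d^\natural}$ is the best possible replacement.

On the minimal $K$-type we can compute every Flicker integral. For $P\in\tau_d$,
let $W_P$ be the Jacquet integral of the section that agrees with $P$ on $K$.

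\begin{thm}\label{tate}
Let $d$ be dominant and $\nu\in\C^n$ arbitrary. For $P\in\tau_d$ and
$\Phi\in\cS(\R^n)$, and whenever $\Re(s+2\nu_i)>0$ for all $i$,
\begin{multline*}
 Z(s,W_P,\Phi)=(-1)^{\sum_j(j-1)d_j}\prod_{i<j}
 \frac{\Gamma_\R(2s+2\nu_i+2\nu_j+d_i-d_j)}{\Gamma_\R(2+2\nu_i-2\nu_j+d_i-d_j)}\\
 \times\int_{\R_+^n}\Bigl(\int_{O(n)}P(k)\Phi(xk)\,dk\Bigr)
 \prod_{i=1}^nx_i^{s+2\nu_i}\,d^\times x .
\end{multline*}
\end{thm}

We now describe the proofs and their sources. Jacquet's Godement sections
\cite[Section~7]{Ja} express $W_P$ as an integral over triangular arrays. This is
a vector-valued form of Givental's integral \cite{Gi}; related recurrences on
minimal $K$-types appear in \cite{IM,CC,LS}. The integrand contains $P$ evaluated
on a flag that depends on all the variables. Because of this coupling, Lin and She
evaluate their integral indirectly. Proposition~\ref{separation} removes the
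coupling by a change of variables. It is modelled on the volume-preserving
geometric RSK and Burge correspondences, which O'Connell--Sepp\"al\"ainen--Zygouras
\cite{OSZ} and Bisi--O'Connell--Zygouras \cite{BOZ} applied to spherical Whittaker
integrals, and on the matrix formalism of Noumi--Yamada \cite{NY}. What we add is
control of the flag. The norms of its Pl\"ucker vectors are monomials in the new
variables, and its orthonormal frame is absorbed by the Haar measure of $O(n)$.
This proves Theorem~\ref{tate}, and with it Theorem~\ref{main}(1) for $p=0$,
without the functional equation.

When $p>0$ we have to leave the minimal $K$-type. We generalize the flag
polynomial of \cite{LS} by attaching to each odd block a Pfaffian in noncompact
derivatives. To evaluate the resulting integral we use the strategy of \cite{LS}:
a growth bound and the functional equation show that $Z/L$ is a polynomial, and
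the limit $s\to+\infty$ identifies it. In the new variables this strategy applies
to all $K$-finite vectors at once. The tridiagonal matrix that Lin and She
introduce at a critical point turns out to give the leading term of the action of
the Lie algebra.

Section~\ref{sec:flicker} collects the results that we quote.
Section~\ref{sec:types} proves the restriction on $K$-types.
Section~\ref{sec:test} constructs $W^\circ$ and proves both theorems, subject to
Proposition~\ref{analytic}, which is proved in Section~\ref{sec:analytic}.

\section{Archimedean Asai L-factors and Flicker zeta integrals}
\label{sec:flicker}

\subsection{Principal series and their Asai L-factors}
An irreducible generic Casselman--Wallach representation of $G_n(\C)$ is a full
principal series, and its inducing characters may be taken in any order; see
\cite{Vo} and \cite[Section~2]{Ja}. It therefore has the form \eqref{ps}. Its
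Asai factor is
\begin{equation}\label{Lfactor}
 L(s,\pi_{d,\nu},\As^+)=\prod_i\Gamma_\R(s+2\nu_i+\epsilon_i)
 \prod_{i<j}\Gamma_\C\Bigl(s+\nu_i+\nu_j+\frac{d_i-d_j}2\Bigr);
\end{equation}
see \cite[Section~3.2]{BP} or \cite[Section~3.1]{LS}. For reducible
$\pi_{d,\nu}$ we take \eqref{Lfactor} as a definition. If $\nu\in\ii\R^n$, then
$\pi_{d,\nu}$ is irreducible. By Frobenius reciprocity, every $K$-type $\tau_\mu$
of $\pi_{d,\nu}$ has $d$ as a weight, so $\mu\succeq d$. The minimal $K$-type
consists of the sections $f_P$, $P\in\tau_d$, defined by $f_P|_K=P|_K$.

Let $\psi(u)=\exp(2\pi\ii\sum_i\Im u_{i,i+1})$ on $N_n(\C)$, and put
\begin{equation}\label{jacquet}
 W_f(g)=\int_{N_n(\C)}f(\dot w_nug)\psi(u)^{-1}\prod_{i<j}d\Re u_{ij}\,d\Im u_{ij}.
\end{equation}
This converges absolutely for $\Re\nu_1>\dots>\Re\nu_n$. For fixed $f|_K$ it
continues to an entire function of $\nu$, and for every $\nu$ the functional
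$f\mapsto W_f(1)$ is continuous and nonzero \cite[Theorem~15.4.1]{Wal}. Hence
$f\mapsto W_f$ is injective when $\pi_{d,\nu}$ is irreducible. We abbreviate
$W_{f_P}$ to $W_P$.

\subsection{Flicker zeta integrals}
We use the same measure on $N_n(\R)\backslash G_n(\R)$ as \cite{LS}, so that the
integral of $W(g)\Phi(e_ng)|\det g|^s$ is
\begin{equation}\label{flicker}
 Z(s,W,\Phi)=\int_{\R_+^n}\int_{O(n)}W(ak)\Phi(a_ne_nk)(\det a)^s
 \delta_n(a)^{-1}\,dk\,d^\times a.
\end{equation}
Put $\nu_\Sigma=\sum_i\nu_i$. For a Whittaker function of $\pi_{d,\nu}$ the
central character gives
\begin{equation}\label{dilation}
 Z(s,W,\Phi(\lambda\,\cdot))=\lambda^{-ns-2\nu_\Sigma}Z(s,W,\Phi)\qquad(\lambda>0).
\end{equation}
Let $\widetilde W(g)=W(\dot w_n(g^t)^{-1})$ and
$\widehat\Phi(y)=\int\Phi(x)e^{2\pi\ii xy^t}dx$.

\begin{thm}[Beuzart-Plessis {\cite[Theorem~1]{BP}}]\label{BPthm}
Let $\pi$ be irreducible and generic. Each $Z(s,W,\Phi)$ converges for large
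$\Re s$, and its quotient by $L(s,\pi,\As^+)$ extends to an entire function. There
is a constant $\zeta_\pi\ne0$ such that
\[
 \frac{Z(1-s,\widetilde W,\widehat\Phi)}{L(1-s,\pi^\vee,\As^+)}
 =\zeta_\pi\,2^{-2Ns}\,\frac{Z(s,W,\Phi)}{L(s,\pi,\As^+)}.
\]
\end{thm}

The exponential comes from the factor $|\tau|_\C^{N(s-1/2)}$ of \cite{BP}, where
$\tau=-\ii/2$ for our characters. The remaining factors there, including the
$\varepsilon$-factor for $x\mapsto e^{2\pi\ii x}$, do not depend on $s$.

\section{\texorpdfstring{$O(n-1)$-fixed vectors in the $K$-types}{O(n-1)-fixed vectors in the K-types}}
\label{sec:types}

\begin{lem}\label{dominance}
If $\tau_\mu$ occurs in $\pi_{d,\nu}$ and $\tau_\mu^{O(n-1)}\ne0$, then
$\mu\succeq d^\natural$.
\end{lem}

\begin{proof}
The $U(n-1)$-types of $\tau_\mu$ have highest weights $\mu'$ with
$\mu_i\ge\mu_i'\ge\mu_{i+1}$. Such a type has an $O(n-1)$-fixed vector only if all
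$\mu'_i$ are even \cite[Chapter~VII, (3.14)]{Mac}. Hence no odd integer occurs
twice in $\mu$.

Put $g_j=\sum_{i\le j}(\mu_i-d_i)\ge0$. The corresponding partial sum for
$d^\natural$ is $\min(j-q,q+m-j)$ if $j$ and $j+1$ lie in one odd block
$\{q+1,\dots,q+m\}$, and is zero otherwise. Consider such a $j$. If $\mu_j>d_j$,
then $\mu_i>d_i$ for $q<i\le j$, so $g_j\ge g_q+j-q\ge j-q$. If $\mu_j\le d_j$,
then $\mu_{j+1}<d_j$, because $\mu_j$ and $\mu_{j+1}$ cannot both equal the odd
number $d_j$. In that case $\mu_i<d_i$ for $j<i\le q+m$, so
$g_j\ge g_{q+m}+q+m-j\ge q+m-j$.
\end{proof}

\begin{prop}\label{vanishing}
If $W$ is $\tau_\mu$-isotypic and $\mu\not\succeq d^\natural$, then
$Z(s,W,\Phi)=0$ for all $\Phi$.
\end{prop}

\begin{proof}
The function $k\mapsto\Phi(a_ne_nk)$ is left $O(n-1)$-invariant. Therefore
$\int_{O(n)}\Phi(a_ne_nk)R(k)W\,dk$ is $O(n-1)$-fixed and $\tau_\mu$-isotypic,
and it vanishes by Lemma~\ref{dominance}. Its value at $a$ is the inner integral
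in \eqref{flicker}.
\end{proof}

\begin{lem}\label{harmonic}
The multiplicity of $\mathcal H^j$ in $\tau_{d^\natural}$ is zero for $j<\ell$ and
at most one for $j=\ell$.
\end{lem}

\begin{proof}
The multiplicity is the dimension of the space of
$F\in\tau_{d^\natural}\otimes\mathcal H^j$ with $F(gk,xk)=F(g,x)$ for
$k\in O(n)$. By the Iwasawa decomposition and the Zariski density of $G_n(\R)$,
such an $F$ is determined by $F(1,\cdot)$. Taking $k$ diagonal shows that $F(1,x)$
is odd in $x_i$ whenever $d_i^\natural$ is odd. There are exactly $\ell$ such
indices, and $F(1,x)$ is divisible by the product of the corresponding variables.
\end{proof}

\section{Test vectors for Archimedean Asai L-factors}\label{sec:test}

\subsection{Polynomial model for the test vector}
Regard $M_n(\C)$ as a real Lie algebra. Let $\mathfrak g$ be its complexification
and $\mathfrak p\subset\mathfrak g$ the complexification of the Hermitian
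matrices. To $S\in M_n(\C)$ attach the linear function
\begin{equation}\label{symbol}
 \sigma_S(M)=-\pi\tr\bigl(M(S+S^*)\bigr)\qquad(M\in M_n(\C)).
\end{equation}
This extends to an algebra homomorphism $\sigma$ from the symmetric algebra
$S(\mathfrak g)$ to the polynomial ring $\C[M]$. It kills $\mathfrak u(n)$ and is
an isomorphism on $S(\mathfrak p)$. For $\phi\in\C[M]$ let
$\sym(\phi)\in\mathcal U(\mathfrak g)$ be the symmetrization of its preimage in
$S(\mathfrak p)$.

Put $\cM=\tau_d\otimes\C[M]$, and let $\cM_j$ be the part of degree $j$ in $M$.
For $\xi(g;M)=\sum_\alpha P_\alpha(g)\phi_\alpha(M)$ in $\cM$, define
\[
 W_\xi=\sum_\alpha R(\sym(\phi_\alpha))W_{P_\alpha}.
\]
The map $\xi\mapsto W_\xi$ is $K$-equivariant for the action
$(k\xi)(g;M)=\xi(gk;k^{-1}Mk)$. If $\pi_{d,\nu}$ is irreducible, its $K$-finite
vectors are generated by $\tau_d$. By the Poincar\'e--Birkhoff--Witt theorem,
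every $K$-finite Whittaker function is then of the form $W_\xi$.

Define integers $r_j$ by $2r_n=d_n-\epsilon_n$ and, for $j<n$,
\[
 2r_j=\begin{cases}d_j-d_{j+1}-\epsilon_j-\epsilon_{j+1},&d_j>d_{j+1},\\
 0,&d_j=d_{j+1}.\end{cases}
\]
Then $r_j\ge0$ for $j<n$. With $\varpi_j=e_1+\dots+e_j$ and $\varpi_0=0$,
\begin{equation}\label{weights}
 d=\sum_j2r_j\varpi_j+\sum_\beta(\varpi_{q_\beta}+\varpi_{q_\beta+m_\beta}),\qquad
 d^\natural=\sum_j2r_j\varpi_j
 +\sum_\beta(\varpi_{q_\beta+p_\beta}+\varpi_{q_\beta+m_\beta-p_\beta}).
\end{equation}
Write $\omega(M)=\frac12\sum_{i,j}M_{ij}\,e_i\wedge e_j$ and
$\Lambda_j=\Lambda_j(g)$. For $x\in\R^n$ set
\begin{equation}\label{tensor}
 \cP(g;M,x)=\prod_{j=1}^n(\Lambda_j,\Lambda_j)^{r_j}\prod_\beta
 \Bigl(\Lambda_{q_\beta+m_\beta},\
 \Lambda_{q_\beta}\wedge\frac{\omega(M)^{p_\beta}}{p_\beta!}\wedge x^{\ell_\beta}\Bigr),
\end{equation}
where the powers of $\omega(M)$ and $x$ are exterior powers. By \eqref{weights},
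$\cP(\cdot\,;\cdot,x)\in\cM_p$. The test vector is
\begin{equation}\label{testvector}
 W^\circ=W_{\xi^\circ},\qquad \xi^\circ(g;M)=\cP(g;M,e_n).
\end{equation}
Note that $\xi^\circ$ does not depend on $\nu$. If $p=0$, it is simply an element
of $\tau_d$. For $d=(1,1)$ one finds $W^\circ=(4\pi\ii)^{-1}R(S)W_{\det}$ with
$S=\left(\begin{smallmatrix}0&\ii\\-\ii&0\end{smallmatrix}\right)$.

Let $T$ be the matrix with $T_{ij}=-2$ for $i>j$ and $T_{ij}=0$ for $i\le j$.

\begin{lem}\label{average}
For all $M$ and $x$,
\[
 h_\ell\int_{O(n)}\xi^\circ(k;k^tMk)H_\ell(xk)\,dk=\cP(1;M,x).
\]
Moreover $\cP(1;T,\mathbf 1)=1$, and $\cP(1;M,x)=\prod_ix_i^{\epsilon_i}$ if $p=0$.
\end{lem}

\begin{proof}
Since $O(n)$ preserves $(\,,\,)$,
\begin{equation}\label{invariance}
 \cP(gk;k^tMk,xk)=\cP(g;M,x)\qquad(k\in O(n)).
\end{equation}
Hence $\xi^\circ(k;k^tMk)=\cP(1;M,e_nk^t)$. At $g=1$, the factor indexed by
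$\beta$ is the coefficient of $\bigwedge_{i\in\beta}e_i$ in
$\omega(M)^{p_\beta}\wedge x^{\ell_\beta}/p_\beta!$. This gives the formula for
$p=0$. It also shows that $\cP(1;M,\cdot)$ is a constant times a product of $\ell$
linear forms in disjoint sets of variables. It is therefore harmonic, and
\eqref{zonal} gives the first assertion.

We have $\omega(T)=\sum_{i<j}e_i\wedge e_j$. A skew matrix of even size with all
entries above the diagonal equal to $1$ has Pfaffian $1$, by induction and
expansion along the first row. So every coefficient of $\omega(T)^j/j!$ is $1$.
Every coefficient of $\omega(T)^j\wedge\mathbf 1/j!$ is then $1-1+\dots+1=1$.
\end{proof}

\begin{prop}\label{Ktype}
If $W^\circ\ne0$, its $K$-translates span a copy of $\tau_{d^\natural}$.
\end{prop}

\begin{proof}
Let $\iota_i$ be contraction with the $i$-th coordinate function; it is adjoint to
$e_i\wedge\cdot$ for $(\,,\,)$. The operator
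$\rho(M)=\sum_i\iota_i\otimes(e_iM\wedge\cdot)$ on
$\bigwedge\C^n\otimes\bigwedge\C^n$ depends only on the endomorphism
$v\mapsto vM$, and not on the basis. Consequently
\[
 \mathcal R_\beta(g;M)=\rho(M)^{p_\beta}
 (\Lambda_{q_\beta+m_\beta}\otimes\Lambda_{q_\beta})
 \in{\textstyle\bigwedge}^{q_\beta+m_\beta-p_\beta}\C^n\otimes
 {\textstyle\bigwedge}^{q_\beta+p_\beta}\C^n
\]
satisfies $\mathcal R_\beta(gk;k^{-1}Mk)=\mathcal R_\beta(g;M)k$ for $k\in K$.
Since $\sum_ie_i\wedge e_iM=2\omega(M)$, the linear form
$u\otimes v\mapsto(u,v\wedge e_n^{\ell_\beta})$ takes $\mathcal R_\beta$ to
$2^{p_\beta}p_\beta!$ times the factor of $\xi^\circ$ indexed by $\beta$.
Similarly, $(\Lambda_j,\Lambda_j)$ is a linear form in $\Lambda_j\otimes\Lambda_j$.
Thus $\xi^\circ$, and with it $W^\circ$, lies in the image of a $K$-map from
\[
 {\det}^{2r_n}\otimes\bigotimes_{j<n}\tau_{\varpi_j}^{\otimes2r_j}\otimes
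 \bigotimes_\beta\bigl(\tau_{\varpi_{q_\beta+m_\beta-p_\beta}}\otimes
 \tau_{\varpi_{q_\beta+p_\beta}}\bigr).
\]
By \eqref{weights}, all constituents $\tau_\mu$ of this product satisfy
$\mu\preceq d^\natural$, and $\tau_{d^\natural}$ occurs once. On the other hand,
$W^\circ$ is $O(n-1)$-fixed by \eqref{invariance}, and so is each of its
$K$-isotypic components. Lemma~\ref{dominance} leaves only $\mu=d^\natural$.
\end{proof}

\subsection{Whittaker functions via the Godement section}
For $t\in\R_+^k$ and $a\in\R_+^{k+1}$, let $\cB(t,a)$ be the $k\times(k+1)$
bidiagonal matrix with
\[
 \cB(t,a)_{ii}=a_i/t_i,\qquad\cB(t,a)_{i,i+1}=t_i/a_{i+1}.
\]
An \emph{array} is a tuple $\mathbf a=(a^{(1)},\dots,a^{(n)})$ with
$a^{(k)}\in\R_+^k$. We write $a=a^{(n)}$, $\cB_k=\cB(a^{(k)},a^{(k+1)})$, and
\[
 \Delta_k=\det a^{(k)},\qquad\cV=\sum_{k<n}\|\cB_k\|^2,\qquad
 X_j=\cB_j\cdots\cB_{n-1},
\]
with $\Delta_0=1$ and $X_n=1_n$. The row spaces of the $X_j$ form a complete flag.
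So there is $X\in G_n(\R)$ with $\Lambda_j(X)=\Lambda_j(X_j)$ for $1\le j\le n$;
in particular $\det X=1$. For $P\in\tau_d$, the value $P(X)$ does not depend on
the choice of $X$. It is a homogeneous polynomial in the entries of the $\cB_k$,
of degree
\[
 2\Omega:=\sum_{j<n}j(n-j)(d_j-d_{j+1})=\sum_{i<j}(d_i-d_j).
\]
Let $U\in SO(n)$ be the matrix with $\Lambda_j(U)=\Lambda_j(X)/\|\Lambda_j(X)\|$
for all $j$.

The next formula is obtained in \cite[Sections~5.4 and~6.1]{LS} for cohomological
parameters. We need it for all $d$ and $\nu$, so we include a proof, which follows
theirs.

\begin{prop}\label{givental}
For all $\nu\in\C^n$, $P\in\tau_d$ and $a\in\R_+^n$,
\begin{equation}\label{giv}
 W_P(a)=\kappa\,\delta_n(a)\int P(X)\prod_{k=1}^n
 \Bigl(\frac{\Delta_k}{\Delta_{k-1}}\Bigr)^{2\nu_k}e^{-\pi\cV}
 \prod_{k<n}d^\times a^{(k)},
\end{equation}
where
\[
 \kappa=(-1)^{\sum_j(j-1)d_j}\prod_{i<j}\frac2{\Gamma_\R(2+2\nu_i-2\nu_j+d_i-d_j)}.
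\]
\end{prop}

\begin{proof}
Each $(a_i^{(k)})^{\pm1}$ is the product of some $a_j^{\pm1}$ and at most $n-1$
entries of $\cB_1,\dots,\cB_{n-1}$. Hence $e^{-\pi\cV}$ decays faster than any
power of these quantities, locally uniformly in $a$. The right side of \eqref{giv}
is therefore entire in $\nu$, and may be differentiated in $a$ under the integral.
We may thus assume $\Re\nu_1>\dots>\Re\nu_n$. Twisting by
$(\det/|\det|)^{j}|\det|^{2z}$ multiplies both sides by $(-1)^{Nj}(\det a)^{2z}$,
so we may also assume $d_n=\nu_n=0$. The case $n=1$ is then trivial, and we use
induction on $n$.

Now $P$ is a polynomial in the first $n-1$ rows. For $B\in M_{n-1,n}(\C)$, the
function $P_B(h)=P(hB)$ belongs to $\tau_{(d_1,\dots,d_{n-1})}$. It is a
homogeneous polynomial of degree $\sum d_i$ in $B$. Sections and Whittaker
functions of rank $n-1$ will have exponents $\nu_1,\dots,\nu_{n-1}$. Put
$J=\binom{1_{n-1}}0$ and consider the Godement section
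\[
 f(g)=|\det g|^{1-n}\int_{G_{n-1}(\C)/U(n-1)}e^{-2\pi\|Y\|^2}
 f_{P_{Y^*}}(h)\,|\det h|^n\,dh,\qquad Y=g^{-1}Jh.
\]
The integrand is right $U(n-1)$-invariant. We use the invariant measure
$dh=\delta_{n-1}(t)^{-2}dz\,d^\times t$, where $h=zt$ with $z\in N_{n-1}(\C)$ and
$t\in\R_+^{n-1}$. If $b\in B_n(\C)$ has upper left block $b_0$, then
$b^{-1}J=Jb_0^{-1}$, and the substitution $h\mapsto b_0h$ shows that $f$ obeys the
induction law of $\pi_{d,\nu}$. For $g=k\in K$ we have $Y^*=h^*J^tk$ with $h^*$
lower triangular. Hence
$f_{P_{Y^*}}(h)=\delta_{n-1}(t)\prod_it_i^{2\nu_i+d_i}P(k)$, and $f=Cf_P$ with
\[
 C=\iint e^{-2\pi\|zt\|^2}\prod_{i<n}t_i^{2i+2\nu_i+d_i}\,dz\,d^\times t
 =C'\prod_{i<n}\tfrac12\Gamma_\R(2+2\nu_i+d_i),\qquad
 C'=2^{-N-\sum_i(\nu_i+d_i/2)}.
\]

Insert $f$ in \eqref{jacquet}. Write $h=\dot w_{n-1}zt$, and replace $u$ by
$v=u^{-1}\diag(1,z)$. Then $Y=a^{-1}v\binom0{1_{n-1}}t$ and
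$\psi(u)^{-1}=\psi(v)\psi(z)^{-1}$. The integral in $z$ is a Jacquet integral of
rank $n-1$, so
\[
 C\,W_P(a)=(\det a)^{1-n}\iint e^{-2\pi\|Y\|^2}W_{P_{Y^*}}(t)\,\psi(v)
 (\det t)^n\delta_{n-1}(t)^{-2}\,dv\,d^\times t.
\]
Here $Y_{j+1,j}=t_j/a_{j+1}$, and the $Y_{ij}=v_{i,j+1}t_j/a_i$ with $i\le j$ serve
as coordinates for $v$. The Jacobian $\prod_{i\le j<n}(a_i/t_j)^2$ combines with
the other characters of $a$ and $t$ to give $\delta_n(a)\delta_{n-1}(t)^{-1}$.
To justify Fubini's theorem, note that the absolute integral in $z$ is
$O\bigl(\|Y\|^{\sum d_i}\delta_{n-1}(t)\prod_jt_j^{2\Re\nu_{n-j}}\bigr)$. After
integration in $v$, we are left with at most a Gaussian in $t$ times
$\prod_jt_j^{2\Re\nu_{n-j}}$. This is integrable because $\Re\nu_i>0$ for $i<n$.

We have $\psi(v)=\exp(2\pi\ii\sum_j(a_j/t_j)\Im Y_{jj})$. For a polynomial $\phi$
and real $\zeta$, a contour shift in $\Im z$ and rotation invariance give
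\[
 \int_\C\phi(\bar z)e^{-2\pi|z|^2+2\pi\ii\zeta\Im z}\,d\Re z\,d\Im z
 =\tfrac12\phi(\zeta/2)e^{-2\pi(\zeta/2)^2}.
\]
So integrating the $Y_{ij}$ contributes $2^{-N}$ and replaces $Y^*$ by
$2^{-1/2}\cB(\sqrt2\,t,a)$, in the Gaussian as well as in $P_{Y^*}$. Now substitute
$t\mapsto t/\sqrt2$. The homogeneity of $P_B$ and the central character yield
\[
 C\,W_P(a)=C'\delta_n(a)\int\delta_{n-1}(t)^{-1}W_{P_{\cB(t,a)}}(t)\,
 e^{-\pi\|\cB(t,a)\|^2}d^\times t .
\]
If $X'$ is attached to the array $(a^{(1)},\dots,a^{(n-1)})$, then
$P_{\cB_{n-1}}(X')=P(X)$. The induction hypothesis now gives \eqref{giv}.
\end{proof}

\subsection{Separation of variables}
The basic step is a form of the classical quotient-difference recursion for
bidiagonal matrices.

\begin{lem}\label{row}
Fix $\gamma\in\R_+^{k-1}$. There is a diffeomorphism $t\mapsto(t',\eta)$ from
$\R_+^k$ onto $\R_+^{k-1}\times\R_+$ that preserves the multiplicative Haar measure
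and satisfies, with $t_0'=0$,
\begin{gather}
 \frac{t_i^2}{\gamma_i}+\frac{\gamma_i}{t_{i+1}^2}
 =\frac{\gamma_i}{(t_i')^2}+\frac{(t'_{i-1})^2}{\gamma_i}\qquad(1\le i<k),
 \label{row1}\\
 t_k^2=(t_{k-1}')^2+\eta^2,\qquad\eta=\frac{\det t\,\det t'}{\det\gamma}.
 \label{row2}
\end{gather}
If the $t_i$ are multiplied by $\lambda_i>0$ and the $\gamma_i$ by
$\lambda_i\lambda_{i+1}$, then $t'_i$ is multiplied by $\lambda_{i+1}$ and $\eta$
by $\lambda_k$.
\end{lem}

\begin{proof}
Start with $\eta_1=t_1$, define successively
\[
 \theta_i=\frac{\eta_it_{i+1}}{\gamma_i},\qquad
 t_i'=\frac{t_{i+1}}{\sqrt{1+\theta_i^2}},\qquad\eta_{i+1}=\theta_it_i',
\]
and put $\eta=\eta_k$. Each map in the chain
\[
 (\eta_i,t_{i+1})\mapsto(\theta_i,t_{i+1})\mapsto(\theta_i,t'_i)
 \mapsto(\eta_{i+1},t'_i)
\]
multiplies one coordinate by a positive smooth function of the other. It is thus a
measure-preserving diffeomorphism. The definitions give
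\[
 t_i^2=(t'_{i-1})^2+\eta_i^2,\qquad
 \frac{\gamma_i}{(t_i')^2}=\frac{\gamma_i}{t_{i+1}^2}+\frac{\eta_i^2}{\gamma_i},
 \qquad\eta_{i+1}=\frac{\eta_it_{i+1}t_i'}{\gamma_i},
\]
which imply \eqref{row1} and \eqref{row2}. Under the stated rescaling, induction
shows that $\eta_i$ is multiplied by $\lambda_i$ and $\theta_i$ is unchanged.
\end{proof}

\begin{prop}\label{separation}
There is a diffeomorphism $\mathbf a\mapsto y=(x,w)$ from the set of arrays onto
$\R_+^n\times\R_+^N$, where $w=(w_{ij})_{i<j}$, that carries
$\prod_kd^\times a^{(k)}$ to $d^\times y$ and has the following properties. We
write $w_{ji}=w_{ij}$.
\begin{enumerate}[\upshape(a)]
\item $\cV=\sum_{i<j}w_{ij}^2$.
\item $\Delta_k/\Delta_{k-1}=x_k\prod_{j\ne k}w_{jk}$ for $1\le k\le n$.
\item $\|\Lambda_k(X)\|=\prod_{i\le k<j}w_{ij}$ for $1\le k<n$.
\item $a_ne_n=xU$.
\item The entries of the $\cB_k$, and $a_n$, are homogeneous functions of $y$ of
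degree one.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=1$ take $x_1=a_1$. For $n\ge2$ we construct an array
$\mathbf b=(b^{(1)},\dots,b^{(n-1)})$ and numbers $x_n,w_{1n},\dots,w_{n-1,n}$.
First apply Lemma~\ref{row} to $a^{(n)}$ with $\gamma_i=(a_i^{(n-1)})^2$, and call
the result $(b^{(n-1)},x_n)$. Then, for $k=n-1,\dots,1$ in turn, apply it to
$a^{(k)}$ with $\gamma_i=a_i^{(k-1)}b_i^{(k)}$, and call the result
$(b^{(k-1)},\,b_k^{(k)}w_{kn})$. Each step changes one row, with parameters taken
from coordinates that it leaves fixed. So the composite is a measure-preserving
diffeomorphism. Applying the induction hypothesis to $\mathbf b$ defines the
remaining $x_i$ and $w_{ij}$. We mark the objects attached to $\mathbf b$ with a
prime.

Let $\cC_k$ be the $k\times k$ lower bidiagonal matrix with
\[
 (\cC_k)_{ii}=a_i^{(k)}/b_i^{(k)},\qquad(\cC_k)_{i+1,i}=b_i^{(k)}/a_{i+1}^{(k)}.
\]
Matrices with index $0$ are empty. We claim that, for $1\le k<n$,
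\begin{gather}
 \cB_{n-1}\cB_{n-1}^t=\cC_{n-1}\cC_{n-1}^t,\qquad
 \cB_{k-1}\cC_k=\cC_{k-1}\cB'_{k-1},\label{refactor}\\
 \|\cB_{k-1}\|^2+\|\cC_k\|^2=\|\cC_{k-1}\|^2+\|\cB'_{k-1}\|^2+w_{kn}^2.
 \label{energy}
\end{gather}
In the first identity both sides are symmetric and tridiagonal, with $(i,i+1)$
entry $a_i^{(n-1)}/a_{i+1}^{(n-1)}$. Their diagonal entries are the two sides of
\eqref{row1} for the first step. For the other identities write $u=a^{(k-1)}$,
$t=a^{(k)}$, $b=b^{(k)}$ and $t'=b^{(k-1)}$, so that $\gamma_i=u_ib_i$. Both
$\cB_{k-1}\cC_k$ and $\cC_{k-1}\cB'_{k-1}$ have $(i,i-1)$ entry $b_{i-1}/u_i$ and
$(i,i+1)$ entry $u_i/b_{i+1}$. Their $(i,i)$ entries are the two sides of
\eqref{row1}, and all other entries vanish. Finally,
\begin{align*}
 \|\cB_{k-1}\|^2+\|\cC_k\|^2&=\sum_{i<k}\Bigl(\frac{u_i}{b_i}+\frac{b_i}{u_i}\Bigr)
 \Bigl(\frac{t_i^2}{\gamma_i}+\frac{\gamma_i}{t_{i+1}^2}\Bigr)+\frac{t_k^2}{b_k^2},\\
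 \|\cC_{k-1}\|^2+\|\cB'_{k-1}\|^2&=\sum_{i<k}\Bigl(\frac{u_i}{b_i}+\frac{b_i}{u_i}\Bigr)
 \Bigl(\frac{\gamma_i}{(t_i')^2}+\frac{(t'_{i-1})^2}{\gamma_i}\Bigr)
 +\frac{(t'_{k-1})^2}{b_k^2}.
\end{align*}
By \eqref{row1} and \eqref{row2} the difference is $w_{kn}^2$. This proves the
claim.

Sum \eqref{energy} over $k$ and use $\|\cC_{n-1}\|=\|\cB_{n-1}\|$. This gives
$\cV=\cV'+\sum_kw_{kn}^2$, hence (a). The second formula in \eqref{row2} gives
\begin{equation}\label{dets}
 x_n=\frac{\Delta_n\Delta'_{n-1}}{\Delta_{n-1}^2},\qquad
 w_{kn}=\frac{\Delta_k\Delta'_{k-1}}{\Delta_{k-1}\Delta'_k},\qquad
 \det\cC_k=\frac{\Delta_k}{\Delta'_k}=\prod_{i\le k}w_{in},
\end{equation}
and (b) follows by induction.

By \eqref{refactor}, the matrix $V=\cC_{n-1}^{-1}\cB_{n-1}$ has orthonormal rows,
and $X_k=\cC_kX_k'V$ for $k<n$. Hence
$\|\Lambda_k(X)\|=\det\cC_k\,\|\Lambda_k(X')\|$, which proves (c). Since
$\det\cC_k>0$, it also follows that $U=\diag(U',1)\widetilde V$, where
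$\widetilde V\in SO(n)$ is obtained from $V$ by adding a last row. We compute the
last column of $\widetilde V$. As $\cC_{n-1}$ is lower triangular,
\[
 a_nVe_n^t=a_{n-1}^{(n-1)}\,\cC_{n-1}^{-1}e_{n-1}^t=b^{(n-1)}_{n-1}e_{n-1}^t .
\]
The entry $\widetilde V_{nn}$ equals its cofactor, which is the determinant of the
first $n-1$ columns of $V$. So
$a_n\widetilde V_{nn}=\Delta_n/(\Delta_{n-1}\det\cC_{n-1})=x_n$ by \eqref{dets}.
Property (d) for $\mathbf b$ now gives $a_nUe_n^t=x^t$, which is (d).

For (e), multiply each $a_i^{(k)}$ by $\lambda^{n+k+1-2i}$. This multiplies $a_n$
and all the $\cB_k$ by $\lambda$. The last assertion of Lemma~\ref{row} applies at
each step in turn. It shows that $b_i^{(k)}$ is multiplied by $\lambda^{n+k-2i}$,
and that $x_n$ and the $w_{kn}$ are multiplied by $\lambda$. Thus $\mathbf b$
undergoes the same rescaling in rank $n-1$, and by induction $y$ becomes
$\lambda y$.
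\end{proof}

\subsection{Reduction to a Tate integral}

\begin{proof}[Proof of Theorem~\ref{tate}]
We have $W_P(ak)=W_{R(k)P}(a)$, and Proposition~\ref{separation}(c) gives
\begin{equation}\label{PXU}
 P(Xk)=\prod_{j<n}\|\Lambda_j(X)\|^{d_j-d_{j+1}}P(Uk)
 =\prod_{i<j}w_{ij}^{d_i-d_j}\,P(Uk).
\end{equation}
Insert \eqref{giv} in \eqref{flicker}, write
$\det a=\prod_k\Delta_k/\Delta_{k-1}$, and pass to the variables $y$. By
properties (a), (b) and (d), $Z(s,W_P,\Phi)$ equals
\[
 \kappa\int\prod_{i<j}w_{ij}^{2s+2\nu_i+2\nu_j+d_i-d_j}e^{-\pi w_{ij}^2}
 \prod_ix_i^{s+2\nu_i}\int_{O(n)}P(Uk)\Phi(xUk)\,dk\,d^\times y.
\]
This converges absolutely in the stated range, because $P$ is bounded on $O(n)$
and $\Phi$ decays rapidly. The substitution $k\mapsto U^{-1}k$ eliminates $U$.
The integrals in the $w_{ij}$ then split off and are given by \eqref{gamma}.
\end{proof}

\subsection{\texorpdfstring{The integral of a $K$-finite vector}{The integral of a K-finite vector}}
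Call $F$ an \emph{array polynomial} if it is a polynomial in $a_n$ and the entries
of the $\cB_k$. Since $\|y\|^2=\cV+a_n^2$, each of these variables is at most
$\|y\|$. For a continuous function $F$ of polynomial growth in $y$, put
\[
 I(F;s)=\int F\prod_ix_i^{s+2\nu_i}\prod_{i<j}w_{ij}^{2s+2\nu_i+2\nu_j}\,
 e^{-\pi\|y\|^2}\,d^\times y .
\]
This converges absolutely and is holomorphic on the convex domain
\[
 \mathcal D=\{(s,\nu):\Re(s+2\nu_i)>0\text{ for all }i\}.
\]
The monomial $F_0=\prod_ix_i^{\epsilon_i}\prod_{i<j}w_{ij}^{d_i-d_j}$ has degree
$2\Omega+2p+\ell$. By \eqref{gamma} and \eqref{Lfactor},
\begin{align*}
 I(F_0;s)&=2^{-N-n}\prod_i\Gamma_\R(s+2\nu_i+\epsilon_i)
 \prod_{i<j}\Gamma_\R(2s+2\nu_i+2\nu_j+d_i-d_j)\\
 &=2^{Ns+(n-1)\nu_\Sigma+\Omega-2N-n}L(s,\pi_{d,\nu},\As^+).
\end{align*}
In the same way $\kappa=2^{2N+n-\Omega}A^{-1}$, where $A^{-1}$ is entire in $\nu$.
Therefore
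\begin{equation}\label{calibration}
 \kappa\,2^{-Ns-(n-1)\nu_\Sigma}I(F_0;s)=A^{-1}L(s,\pi_{d,\nu},\As^+).
\end{equation}

Write $D_i^{(k)}=(\cB_k)_{ii}$ and $E_i^{(k)}=(\cB_k)_{i,i+1}$, both taken to be
zero unless $1\le i\le k$. Let $\cB_k^\sharp$ be the transpose of $\cB_k$ with each
$E_i^{(k)}$ replaced by $-E_i^{(k)}$. Put $\cL=\cB_{n-1}^\sharp\cB_{n-1}$. This
matrix is tridiagonal, and its entries are array polynomials of degree two:
\begin{equation}\label{lax}
 \cL_{ii}=(D_i^{(n-1)})^2-(E_{i-1}^{(n-1)})^2
 =\frac{a_i}2\frac{\partial\cV}{\partial a_i},\qquad
 \cL_{i,i+1}=-\cL_{i+1,i}=\frac{a_i}{a_{i+1}}.
\end{equation}

\begin{prop}\label{insertion}
Let $\xi\in\cM_{p'}$, and let $H$ be a homogeneous polynomial of degree $\ell'$.
There is an array polynomial $F$ of degree at most $2\Omega+2p'+\ell'$, with
coefficients polynomial in $\nu$, such that on $\mathcal D$
\begin{equation}\label{Qdef}
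 Z(s,W_\xi,\Phi_H)=A^{-1}L(s,\pi_{d,\nu},\As^+)\,Q(s),\qquad
 Q(s):=\frac{I(F;s)}{I(F_0;s)}.
\end{equation}
The Flicker integral converges absolutely there. The part of $F$ of degree
$2\Omega+2p'+\ell'$ is
\begin{equation}\label{top}
 F_{\mathrm{top}}=\int_{O(n)}\xi(Xk;k^t\cL k)H(a_ne_nk)\,dk,
\end{equation}
and $F=F_{\mathrm{top}}$ if $p'=0$.
\end{prop}

\begin{proof}
We first show that $W_\xi(a)$ is given by \eqref{giv} with $P(X)$ replaced by
$\xi(X;\cL)$ plus an array polynomial of degree less than $2\Omega+2p'$. It is
enough to treat $\xi=P\otimes\phi$. Expand $\sym(\phi)$ in
Poincar\'e--Birkhoff--Witt monomials $u_1u_2u_3$ of degree at most $p'$. Here the
factors of $u_1$ are strictly upper triangular, those of $u_2$ are real diagonal,
and those of $u_3$ lie in $\mathfrak u(n)$. We compute $R(u_1u_2u_3)W_P(a)$.

The element $u_3$ replaces $P$ by another vector of $\tau_d$, so it does not raise
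the degree of the polynomial in the integrand. If $S$ is the $i$-th diagonal
matrix unit, it acts by $a_i\partial/\partial a_i$. By \eqref{lax}, this multiplies
the polynomial in the integrand by $-2\pi\cL_{ii}=\sigma_S(\cL)$, and adds terms
whose degree has not increased. If $S$ is strictly upper triangular, every
Whittaker function $W$ satisfies
\[
 R(S)W(a)=2\pi\ii\sum_i\frac{a_i}{a_{i+1}}\Im S_{i,i+1}\cdot W(a)
 =\sigma_S(\cL)W(a),
\]
by \eqref{symbol} and \eqref{lax}. So the degree $2\Omega+2p'$ is reached only by
monomials of degree $p'$ with $u_3=1$. Since $\sigma$ kills $\mathfrak u(n)$, their
total contribution in that degree is $\phi(\cL)P(X)$, as asserted.

Apply this to $W_\xi(ak)=W_{k\xi}(a)$, noting that $k\xi$ stays in a bounded subset
of the finite-dimensional space $\cM_{p'}$. By \eqref{dilation}, we may replace
$\Phi_H$ by $H(x)e^{-\pi\|x\|^2}$ at the cost of the factor
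$2^{-Ns-(n-1)\nu_\Sigma}$. Proposition~\ref{separation} then gives absolute
convergence on $\mathcal D$, and
$Z(s,W_\xi,\Phi_H)=\kappa\,2^{-Ns-(n-1)\nu_\Sigma}I(F;s)$ with $F$ as described.
Now use \eqref{calibration}.
\end{proof}

\begin{remark}
Suppose $p=0$, and take $\xi=\xi^\circ$ and $H=h_\ell H_\ell$. Then \eqref{PXU},
Proposition~\ref{separation}(d) and Lemma~\ref{average} give $F=F_0$, so $Q=1$.
The identity in Theorem~\ref{main}(1) is thus already proved whenever no odd
integer is repeated in $d$. This includes all the representations in \cite{LS}.
\end{remark}

\subsection{Evaluation by the functional equation}

\begin{prop}\label{analytic}
Let $\nu\in\ii\R^n$, and let $\xi$, $H$ and $Q$ be as in
Proposition~\ref{insertion}.
\begin{enumerate}
\item There are constants $C$ and $\varrho$ such that $|Q(s)|\le C(1+|s|)^\varrho$
for $\Re s\ge\frac12$.
\item As $s\to+\infty$ along the real axis,
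\[
 Q(s)=\Bigl(\frac s{2\pi}\Bigr)^{p'-p+(\ell'-\ell)/2}
 \Bigl(\int_{O(n)}\xi(k;k^tTk)H(\mathbf 1k)\,dk+o(1)\Bigr).
\]
\end{enumerate}
\end{prop}

We postpone the proof to Section~\ref{sec:analytic}.

\begin{thm}\label{polynomial}
For every $\nu\in\C^n$, the function $Q$ in \eqref{Qdef} is a polynomial in $s$ of
degree at most $p'-p+(\ell'-\ell)/2$. For $\xi=\xi^\circ$ and $H=h_\ell H_\ell$ it
equals $1$.
\end{thm}

\begin{proof}
First let $\nu\in\ii\R^n$. Then $\pi=\pi_{d,\nu}$ is irreducible, and $Q$ is entire
by Theorem~\ref{BPthm}. The contragredient $\pi^\vee$ is again of the form
\eqref{ps} with imaginary exponents. Put
\[
 W^\vee(g)=\widetilde{W_\xi}\bigl(\diag((-1)^{n-1},\dots,-1,1)\,g\bigr).
\]
This is a $K$-finite $\psi$-Whittaker function of $\pi^\vee$, and it has the same
Flicker integrals as $\widetilde{W_\xi}$. The Fourier transform of $\Phi_H$ is a
polynomial times $e^{-\pi\|x\|^2/c}$, so it equals $\Phi^\vee(\cdot/c)$ for some
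$\Phi^\vee\in\cS_0$. By \eqref{dilation},
$Z(1-s,\widetilde{W_\xi},\widehat{\Phi_H})$ is a constant multiple of
$c^{-ns}Z(1-s,W^\vee,\Phi^\vee)$. Since $c^{-ns}=2^{-2Ns}$, Theorem~\ref{BPthm}
shows that $Q(s)$ is a constant multiple of
\[
 Z(1-s,W^\vee,\Phi^\vee)/L(1-s,\pi^\vee,\As^+).
\]
This is a finite linear combination of the quotients in \eqref{Qdef} for
$\pi^\vee$, evaluated at $1-s$. Proposition~\ref{analytic}(1), applied to $\pi$ and
to $\pi^\vee$, therefore bounds $Q$ polynomially on all of $\C$. So $Q$ is a
polynomial, and Proposition~\ref{analytic}(2) bounds its degree. For
$\xi=\xi^\circ$ and $H=h_\ell H_\ell$ we have $p'=p$ and $\ell'=\ell$. Then $Q$ is
constant, and Lemma~\ref{average} identifies the constant as
$\cP(1;T,\mathbf 1)=1$.

Now keep $\xi$ and $H$ fixed and let $\nu$ vary. Since $I(F_0;s)$ has no zeros on
$\mathcal D$, the function $Q$ is holomorphic in $(s,\nu)\in\mathcal D$. Let
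$j\ge0$ be an integer greater than $p'-p+(\ell'-\ell)/2$. We have shown that
$\partial_s^jQ$ vanishes for $\nu\in\ii\R^n$ and $\Re s>0$, and so does $Q-1$ for
the test data. As $\mathcal D$ is connected, these functions vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $A^{-1}=0$. Then $\kappa=0$, so all $W_P$ vanish by \eqref{giv} and the
Iwasawa decomposition. This contradicts the injectivity of $f\mapsto W_f$. Hence
$A$ is finite, and it is nonzero because $A^{-1}$ is entire. Part (1) now follows
from \eqref{Qdef} and Theorem~\ref{polynomial}.

In particular $W^\circ\ne0$, so Proposition~\ref{Ktype} applies. The Flicker
integral is $O(n)$-invariant and $\Phi^\circ$ has type $\mathcal H^\ell$, so this
self-dual type occurs in $\tau_{d^\natural}$. Lemma~\ref{harmonic} and
Proposition~\ref{vanishing} give the rest of (2), since $d\succeq d^\natural$ holds
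exactly when $p=0$.

The first assertion of (3) follows from Theorem~\ref{polynomial} by linearity. The
operator $\mathcal E=\sum_ix_i\partial/\partial x_i$ preserves $\cS_0$, and
differentiating \eqref{dilation} gives
$Z(s,W,\mathcal E\Phi)=-(ns+2\nu_\Sigma)Z(s,W,\Phi)$. Applying polynomials in
$\mathcal E$ to $\Phi^\circ$ proves the second assertion.
\end{proof}

\section{Analytic estimates and the leading coefficient}\label{sec:analytic}
In this section $\nu\in\ii\R^n$. Put
$\chi(y)=\prod_ix_i^{2\nu_i}\prod_{i<j}w_{ij}^{2\nu_i+2\nu_j}$. This function has
absolute value one and is homogeneous of degree $2n\nu_\Sigma$. By
Proposition~\ref{separation}(b), $\Delta_n=\prod_ix_i\prod_{i<j}w_{ij}^2$ is
homogeneous of degree $n^2$, and
\[
 I(F;s)=\int F\chi\,\Delta_n^s\,e^{-\pi\|y\|^2}d^\times y.
\]
The arguments below adapt those of \cite[Section~6]{LS} to these coordinates.

\subsection{Proof of Proposition~\ref{analytic} (1)}
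Let $F'$ be the part of $F$ of degree $j$. By Proposition~\ref{separation}(e), it
is homogeneous of degree $j$ in $y$. In polar coordinates,
\[
 I(F';s)=\tfrac12\Gamma_\R(n^2s+2n\nu_\Sigma+j)\int_{\|y\|=1}F'\chi\,\Delta_n^s\,d\varsigma
\]
for a positive measure $d\varsigma$. The function $F'\chi$ is bounded on $\|y\|=1$.
We compare with the same formula for $F'=1$ and $\nu=0$, taken at $\Re s$, and get
\[
 |I(F';s)|\le C\,|\Gamma_\R(n^2s+2n\nu_\Sigma+j)|\,G(\Re s),\qquad
 G(s)=\frac{\Gamma_\R(s)^n\Gamma_\R(2s)^N}{\Gamma_\R(n^2s)}.
\]
None of the gamma factors here or in $I(F_0;s)$ has a zero or a pole in
$\Re s\ge\frac12$. For fixed $\alpha$ we have $\Gamma(z+\alpha)/\Gamma(z)\sim z^\alpha$
uniformly as $|z|\to\infty$ in the right half-plane. Removing all the constant
shifts therefore costs at most a power of $1+|s|$, and
\[
 |Q(s)|\le C(1+|s|)^{\varrho_1}\frac{G(\Re s)}{|G(s)|}\qquad(\Re s\ge\tfrac12)
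\]
for some $\varrho_1$. Because $n+2N=n^2$, the terms $s\log s$ cancel in Stirling's
formula for $\log G(s)$. Hence $|G(s)|\asymp C_1^{\Re s}|s|^{-(N+n-1)/2}$ on this
half-plane, for some $C_1>0$. The last quotient is thus $O(|s|^{(N+n-1)/2})$.
\qed

\subsection{The minimum and the tridiagonal matrix}
Set
\[
 \mathcal F=\tfrac12(\cV+a_n^2)-\log\Delta_n
 =\sum_i\bigl(\tfrac12x_i^2-\log x_i\bigr)
 +\sum_{i<j}\bigl(\tfrac12w_{ij}^2-2\log w_{ij}\bigr).
\]
Its unique minimum is the point $y_*$ with $x=\mathbf 1$ and all $w_{ij}=\sqrt2$.
The following computation is essentially that of \cite[Section~6.5]{LS}.

\begin{lem}\label{critical}
At $y_*$ one has $U\cL U^t=T$.
\end{lem}

\begin{proof}
For $1\le k<n$, compare the $k\times k$ matrices $\cB_k\cB_k^\sharp$ and
$\cB_{k-1}^\sharp\cB_{k-1}$, the latter being $0$ for $k=1$. Both are tridiagonal,
with $(i,i+1)$ entry $a_i^{(k)}/a^{(k)}_{i+1}$ and the negative of this as
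$(i+1,i)$ entry. Their diagonal entries are $(D_i^{(k)})^2-(E_i^{(k)})^2$ and
$(D_i^{(k-1)})^2-(E_{i-1}^{(k-1)})^2$. These agree exactly when
$\partial\mathcal F/\partial a_i^{(k)}=0$. So the two matrices are equal at $y_*$.
Using these equalities repeatedly, we obtain
\[
 X_1\cL=0,\qquad X_j\cL=\cB_{j-1}^\sharp X_{j-1}\quad(2\le j\le n).
\]
The first $j$ rows of $U$ span the row space of $X_j$. Hence $U\cL U^t$ is strictly
lower triangular.

By \eqref{lax}, the equations $\partial\mathcal F/\partial a_i^{(n)}=0$ say that
$\cL+\cL^t=2(1_n-a_n^2e_n^te_n)$. Conjugate by $U$ and use $a_ne_nU^t=\mathbf 1$.
This gives $U\cL U^t+(U\cL U^t)^t=2(1_n-\mathbf 1^t\mathbf 1)$, so every entry of
$U\cL U^t$ below the diagonal is $-2$.
\end{proof}

\subsection{Proof of Proposition~\ref{analytic} (2)}
Let $s>0$ and let $F'$ be homogeneous of degree $j$. The substitution
$y\mapsto\sqrt{s/2\pi}\,y$ gives
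\[
 I(F';s)=\Bigl(\frac s{2\pi}\Bigr)^{(n^2s+2n\nu_\Sigma+j)/2}
 \int F'\chi\,e^{-s\mathcal F}d^\times y .
\]
Normalize $e^{-s\mathcal F}d^\times y$ to a probability measure. Under it,
$sx_i^2/2$ and $sw_{ij}^2/2$ are independent gamma variables of shapes $s/2$ and
$s$. These measures therefore converge weakly to the point mass at $y_*$, and each
moment of $\|y\|$ stays bounded for $s\ge1$. So the mean of any continuous function
of polynomial growth tends to its value at $y_*$. Apply this to $F_0\chi$ and to
$F'\chi$ for each homogeneous part $F'$ of $F$. Since $\chi(y_*)\ne0$,
\[
 Q(s)=\Bigl(\frac s{2\pi}\Bigr)^{p'-p+(\ell'-\ell)/2}
 \Bigl(\frac{F_{\mathrm{top}}(y_*)}{F_0(y_*)}+o(1)\Bigr).
\]
Here $F_0(y_*)=2^\Omega$. By \eqref{top}, \eqref{PXU},
Proposition~\ref{separation}(d) and Lemma~\ref{critical},
\[
 F_{\mathrm{top}}(y_*)=2^\Omega\int_{O(n)}\xi\bigl(Uk;(Uk)^tT(Uk)\bigr)H(\mathbf 1Uk)\,dk.
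\]
The substitution $k\mapsto U^{-1}k$ completes the proof. \qed

\end{document}
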